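# Two projections: a short proof of the existence of equivariant multiphase solutions of the vector Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates, Fusco and Smyrnelis constructed entire solutions of $\Delta u=W_u(u)$ that are equivariant under a homomorphism of reflection groups, map chambers into chambers, and approach the wells of $W$ away from the interfaces. We give a short, self-contained proof of their two existence theorems, including the case of degenerate wells. Projection onto a chamber replaces the parabolic flow. Projection onto a small ball around the well, followed by hole filling, proves the pointwise estimate. Finite and infinite groups are treated together.

## 1. The theorem

Let $G$ be a discrete group of isometries of $\mathbb R^n$, finite or infinite, generated by reflections. Let $\Gamma\subset O(m)$ be a finite reflection group and $f:G\to\Gamma$ a homomorphism. A map $u:\mathbb R^n\to\mathbb R^m$ is *equivariant* if $u(gx)=f(g)u(x)$ for all $g$ and $x$.

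Let $F$ and $\Phi$ be open chambers (fundamental domains) of $G$ and $\Gamma$. The *walls* of a chamber are the hyperplanes that bound it. Let $s_1,\dots,s_l$ be the reflections in the walls of $F$, and put $E_i=\ker(f(s_i)-I)$. Write $W_u$ for the gradient of $W$. We assume:

- **(H1)** Each $E_i$ is an intersection of walls of $\Phi$. The empty intersection $\mathbb R^m$ is allowed.
- **(H2)** $W\in C^2(\mathbb R^m;[0,\infty))$ is $\Gamma$-invariant. There is $M>0$ with $W(tz)\ge W(z)$ for $|z|=M$ and $t\ge1$.
- **(H3)** $W$ has exactly one zero $a$ in $\overline\Phi$. There is $q^*>0$ with $W_u(z)\cdot(z-a)>0$ for $0<|z-a|\le q^*$.

These follow from Hypotheses 1–3 of [BFS]. There $W$ is $C^3$, and $t\mapsto W(a+t\nu)$ has positive second derivative on $(0,q^*]$ for each unit vector $\nu$. Since $W_u(a)=0$, one integration gives the inequality in (H3).

Let $\Gamma_a$ be the stabilizer of $a$, and set
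$$
H=f^{-1}(\Gamma_a),\qquad D=\operatorname{Int}\bigcup_{h\in H}h\overline F,\qquad \mathcal D=\operatorname{Int}\bigcup_{\gamma\in\Gamma_a}\gamma\overline\Phi .
$$

**Theorem.** *Assume (H1)–(H3). There is a strictly decreasing function $q:[0,\infty)\to(0,\infty)$, tending to $0$ at infinity and independent of $G$ and $f$, with the following property. For every $R>0$ the system*
$$\Delta u=R^2\,W_u(u)\quad\text{in }\mathbb R^n$$
*has a bounded equivariant classical solution $u_R$ such that:*

1. *$u_R(\overline F)\subset\overline\Phi$ and $u_R(\overline D)\subset\overline{\mathcal D}$.*
2. *$|u_R(x)-a|\le q\big(R\,d(x,\partial D)\big)$ for $x\in D$.*
3. *If $D^2W(a)$ is positive definite, then $q(r)\le Ke^{-kr}$ for some $k,K>0$.*
4. *If $H\ne G$, then $u_R$ is nonconstant for all $R$ larger than some $R_0$. For finite $G$ one can take $R_0=0$.*

Theorem 3.1 of [BFS] is the case of finite $G$ and $R=1$. Theorem 3.2 of [BFS] is the case of infinite $G$. (We use the numbering of the arXiv version.)

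If $H=G$, then $D=\mathbb R^n$ and $d(x,\partial D)=\infty$. With $q(\infty)=0$, assertion 2 then says that $u_R\equiv a$. So the condition $H\neq G$, implicit in the word "nontrivial" in [BFS], is necessary in assertion 4.

### Previous proofs

The triple and quadruple junctions were constructed by Bronsard, Gui and Schatzman [BGS] and by Gui and Schatzman [GS]. Alikakos and Fusco [AF1] treated finite $G=\Gamma$ with $f$ the identity, for nondegenerate wells and under an additional global monotonicity condition on $W$. Alikakos [A] simplified their proof, and Fusco [F1] removed the global condition. Lattice solutions were constructed in [AS]. The general theorem is due to Bates, Fusco and Smyrnelis [BFS]. See also the monograph [AFS, Chapters 5–7].

The proofs for general groups minimize the energy under the constraint $u(F)\subset\overline\Phi$. They then face two difficulties.

*The constrained minimizer must solve the equation.* This is shown by proving that the parabolic gradient flow preserves the constraint. For general $f$, the argument in [BFS] uses a subdivision of cones spanned by roots, the parabolic strong maximum principle, Hopf's lemma, and an approximation by Lipschitz maps that respects the constraint. The later work [AGZ] on nonsmooth potentials obtains positivity by reduction to the smooth theorem.

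*The minimizer must be close to $a$ far from $\partial D$.* Here [BFS] quotes Fusco's pointwise estimate [F1, F2], which rests on quantitative replacement lemmas, and states that its proof extends to general $f$. For nondegenerate wells, another route is the vector version of the Caffarelli–Córdoba density estimates [AF2]. Sourdis [S] gave alternative proofs of the related Liouville theorem in several cases. For general $n$ and $m$, without further conditions on the solution, his proof assumes nondegeneracy and uses [AF2].

### What is new

The contribution is an elementary resolution of both difficulties.

- **The equation.** Projecting a variation of size $t$ back onto $\overline\Phi$ preserves equivariance and costs at most $O(t^2)$ in energy. So the constrained minimizer is a critical point, and no evolution equation is needed.
- **The estimate.** Put $w=(|u-a|-\varepsilon)_+$. One competitor gives $\int_{B_j}w\le C_\varepsilon\int_{B_{j+1}\setminus B_j}w$. Unless $w$ vanishes, this forces exponential growth of $\int_{B_j}w$, whereas volume grows polynomially. No density estimate, replacement lemma or polar form of the energy is needed.

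I have not found either argument in the literature on this problem. As by-products, the hypotheses on $W$ are slightly weaker, and unbounded chambers such as a half-strip need no separate treatment.

Several ingredients are known. The two geometric facts in Lemma 1 appear inside the parabolic argument of [BFS]. The link between invariant convex sets of gradient flows and energy inequalities for projections is classical [Br]. Competitors that change only $|u-a|$ are used throughout the work of Alikakos and Fusco, for example in [AF2]. Hole filling is due to Widman [Wi]. The barrier used for exponential decay is standard.

## 2. Notation and textbook facts

Balls are open, and $B_r$ is centered at $0$. We write
$$e(v)=\tfrac12|\nabla v|^2+W(v),\qquad J_U(v)=\int_U e(v).$$
Besides the direct method, we use the following standard facts. For the first two see [Bo, Ch. V, §3], and for the last see [GT].

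**(F1)** $F$ is a convex polyhedron with finitely many closed facets $F_1,\dots,F_l$, and $s_iF$ is the chamber across $F_i$. The chambers $gF$, $g\in G$, are pairwise disjoint. Their closures form a locally finite cover of $\mathbb R^n$.

**(F2)** $\overline\Phi=\{z: z\cdot\rho_j\le0\text{ for all }j\}$, where the outer unit normals $\rho_j$ to the walls satisfy $\rho_j\cdot\rho_k\le0$ for $j\ne k$.

**(F3)** The nearest-point projection $T$ onto a nonempty closed convex set is 1-Lipschitz. Hence $|\nabla(Tv)|\le|\nabla v|$ a.e. for Sobolev maps $v$, and composition with $T$ commutes with taking traces.

**(F4)** A weak solution of $\Delta u=W_u(u)$ in $B_2(x)$ with $|u|\le M$ is $C^{2,1/2}$ in $B_1(x)$, with norm bounded in terms of $n,W,M$. In particular $|\nabla u(x)|\le\Lambda$ for a constant $\Lambda=\Lambda(n,W,M)>0$.

We also need a gluing remark. Suppose that $v\in H^1(F;\mathbb R^m)$ has trace in $E_i$ on each $F_i$. Then its equivariant extension, $v(gx)=f(g)v(x)$ for $x\in F$, belongs to $H^1_{\rm loc}(\mathbb R^n;\mathbb R^m)$. Indeed, the two traces at $gy$, for $y\in F_i$, are $f(g)v(y)$ and $f(g)f(s_i)v(y)$. They agree, so the boundary terms cancel when one integrates by parts chamber by chamber.

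The two halves of the proof are linked by the following property.

**Definition.** A bounded map $u\in H^1(B;\mathbb R^m)$ is *inward minimal* in the ball $B$ if
$$
J_B(u)\le J_B\big((1-\chi)u+\chi a\big)\tag{1}
$$
for every Lipschitz function $\chi:\mathbb R^n\to[0,1]$ that vanishes outside $B$.

This property passes to smaller balls and to limits in $C^1(\overline B)$.

## 3. Existence: projection onto the chamber

Let $P$ be the nearest-point projection of $\mathbb R^m$ onto $\overline\Phi$.

**Lemma 1.** *We have $P(E_i)\subset E_i$ for each $i$, and $W_u(Pz)\cdot(z-Pz)=0$ for each $z\in\mathbb R^m$.*

*Proof.* Put $p=Pz$ and $\mathcal I=\{j:p\cdot\rho_j=0\}$. The multiplier rule for linear inequality constraints gives
$$z-p=\sum_{j\in\mathcal I}\lambda_j\rho_j,\qquad\lambda_j\ge0 .$$
If $k\notin\mathcal I$, then (F2) gives $z\cdot\rho_k\le p\cdot\rho_k<0$. So every wall that contains $z$ also contains $p$. By (H1), this proves the first claim.

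For $j\in\mathcal I$, the reflection in $\rho_j^\perp$ fixes $p$ and preserves $W$. Hence $W_u(p)\cdot\rho_j=0$, which proves the second claim. ∎

**Proposition 2.** *There is an equivariant classical solution of $\Delta u=W_u(u)$ on $\mathbb R^n$ with*
$$|u|\le M,\qquad|\nabla u|\le\Lambda,\qquad u(\overline F)\subset\overline\Phi,$$
*which is inward minimal in every ball contained in $D$.*

*Proof.* **Step 1: minimization.** Fix $L>0$, and put $\Omega=\bigcup_{g\in G}gB_L$ and $U=F\cap\Omega$. The set $U$ is bounded, because $B_L$ meets only finitely many chambers. Let $\mathcal A$ be the set of $v\in H^1(F;\mathbb R^m)$ such that
$$
v\in\overline\Phi\ \text{ a.e.},\qquad v=0\ \text{ a.e. in }F\setminus\Omega,\qquad v|_{F_i}\in E_i\ \text{ a.e., for each }i .
$$
This set is closed and convex, and it contains $0$.

The projection $z\mapsto\min(1,M/|z|)\,z$ preserves $\mathcal A$. By (H2) and (F3), it does not increase $J_U$. So there is a minimizing sequence bounded by $M$, and hence bounded in $H^1(F)$. The direct method gives a minimizer $u$ of $J_U$ in $\mathcal A$ with $|u|\le M$. Extend $u$ equivariantly to $\mathbb R^n$.

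**Step 2: the equation.** Given $\varphi\in C_c^\infty(B_L;\mathbb R^m)$, define
$$\psi(x)=\sum_{g\in G}f(g)^{-1}\varphi(gx).$$
On each closed chamber only finitely many terms are nonzero. So $\psi$ is smooth, bounded and equivariant, and it vanishes outside $\Omega$. Equivariance gives $\psi(F_i)\subset E_i$. By the first claim of Lemma 1, the restriction of $P(u+t\psi)$ to $F$ belongs to $\mathcal A$ for every $t\in\mathbb R$.

Let $|t|\le1$ and $z=u(x)+t\psi(x)$, with $x\in U$. Since $u(x)\in\overline\Phi$, we have $|z-Pz|\le|t\psi(x)|$. By the second claim of Lemma 1, the Taylor expansion of $W(z)$ about $Pz$ has no linear term. Thus $W(Pz)\le W(z)+Ct^2$, with $C$ independent of $x$ and $t$. Together with (F3), this yields
$$
J_U(u)\le J_U\big(P(u+t\psi)\big)\le J_U(u+t\psi)+C|U|\,t^2 .
$$
The right-hand side is differentiable in $t$ and is smallest at $t=0$. Therefore
$$
0=\int_F\big(\nabla u:\nabla\psi+W_u(u)\cdot\psi\big)
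=\sum_{g\in G}\int_{gF}\big(\nabla u:\nabla\varphi+W_u(u)\cdot\varphi\big).
$$
The second equality is the change of variables $x\mapsto gx$ in each term. It uses the equivariance of $u$ and the identity $W_u(\gamma z)=\gamma W_u(z)$. The last sum is the integral over $\mathbb R^n$, so $u$ is a weak solution in $B_L$.

**Step 3: inward minimality.** First observe that
$$
g\overline F\cap D\neq\varnothing\quad\Longrightarrow\quad g\in H.\tag{2}
$$
Indeed, the open set $D$ then meets $gF$. So $gF$ meets $h\overline F$ for some $h\in H$, which forces $g=h$.

Let $B\subset D\cap\Omega$ be a ball, and let $v=(1-\chi)u+\chi a$ be as in (1). If $B$ meets $F_i\subset s_i\overline F$, then $s_i\in H$ by (2), that is, $a\in E_i$. So the trace of $v$ on each $F_i$ lies in $E_i$. Also $v\in\overline\Phi$ on $F$ by convexity, and $v=u$ outside $B$. Hence $v|_F\in\mathcal A$, and
$$
J_{B\cap F}(u)\le J_{B\cap F}(v).\tag{3}
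$$

Now let $gF$ be any chamber that meets $B$. By (2) we have $g\in H$, so $f(g)a=a$ and $g^{-1}B\subset D\cap\Omega$. Apply (3) to the ball $g^{-1}B$ and the function $\chi\circ g$. The corresponding competitor is $f(g)^{-1}v\circ g$, so a change of variables gives $J_{B\cap gF}(u)\le J_{B\cap gF}(v)$. Summing over the chambers proves (1).

**Step 4: the limit.** Let $L\to\infty$. By (F4) and the Arzelà–Ascoli theorem, a sequence of these minimizers converges in $C^2$ on every compact set. Each ball in $D$ lies in $B_L$ for large $L$, so the limit has all the stated properties. ∎

## 4. The estimate: projection onto a small ball

Put
$$A=M+|a|,\qquad S=\{z\in\overline{\mathcal D}:|z-a|\le A\}.$$
Since $\overline{\mathcal D}=\bigcup_{\gamma\in\Gamma_a}\gamma\overline\Phi$, the only zero of $W$ in the compact set $S$ is $a$. Symmetry plays no further role in this section.

For $r>0$, let $\mathcal U_r$ be the set of classical solutions $u:B_r\to S$ of $\Delta u=W_u(u)$ that satisfy $|\nabla u|\le\Lambda$ and are inward minimal in $B_r$. It contains the constant $a$. Define
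$$\omega(r)=\sup_{u\in\mathcal U_r}|u(0)-a|,\qquad\omega(0)=A .$$
The function $\omega$ is nonincreasing and does not depend on $G$ or $f$.

**Proposition 3.** *We have $\omega(r)\to0$ as $r\to\infty$. If $D^2W(a)$ is positive definite, then $\omega$ decays exponentially.*

*Proof.* Translate the target so that $a=0$.

**Convergence.** Take any $\varepsilon\in(0,q^*)$ so small that
$$
\max_{|z|\le\varepsilon}W(z)<\inf\{W(z):z\in S,\ |z|\ge q^*\}.\tag{4}
$$
Let $Q$ be the projection onto $\{|z|\le\varepsilon\}$. There is $c=c(\varepsilon)>0$ such that
$$
W(z)-W(Qz)\ge c\,|z-Qz|\qquad\text{for all }z\in S.\tag{5}
$$
For $|z|\le\varepsilon$, both sides vanish. For $\varepsilon\le|z|\le q^*$, integrate the radial derivative of $W$, which has a positive minimum on this annulus by (H3). For $|z|\ge q^*$, use (4) and $|z-Qz|\le A$.

Let $N$ be a positive integer and $u\in\mathcal U_N$. Put
$$w=|u-Qu|=(|u|-\varepsilon)_+,\qquad I_j=\int_{B_j}w .$$
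For an integer $1\le j<N$, let
$$\eta(x)=\min\{1,(j+1-|x|)_+\},\qquad v=(1-\eta)u+\eta\,Qu .$$
This is the competitor in (1) given by $\chi=\eta\,\big(1-\varepsilon/\max(|u|,\varepsilon)\big)$. It equals $u$ outside $B_{j+1}$.

In $B_j$ we have $v=Qu$. So (F3) and (5) give
$$e(v)-e(u)\le-c\,w .$$

In $B_{j+1}\setminus B_j$ we have $|v-u|\le w\le A$ and
$$|\nabla v|\le(1-\eta)|\nabla u|+\eta\,|\nabla(Qu)|+w\,|\nabla\eta|\le|\nabla u|+w .$$
So there
$$e(v)-e(u)\le C\,w,\qquad C=\Lambda+A+\max_{|z|\le A}|W_u(z)| .$$

Inward minimality now gives $c\,I_j\le C\,(I_{j+1}-I_j)$. Equivalently, $I_j\le\kappa\,I_{j+1}$ with $\kappa=C/(C+c)<1$. Hence
$$
I_1\le\kappa^{N-1}I_N\le\kappa^{N-1}N^nA\,|B_1| .\tag{6}
$$

Suppose that $|u(0)|>3\varepsilon$. Then $w\ge\varepsilon$ on $B_\sigma$, where $\sigma=\min(1,\varepsilon/\Lambda)$, and so $I_1\ge\varepsilon|B_\sigma|$. This contradicts (6) once $N$ exceeds a threshold independent of $u$. Thus $\omega(N)\le3\varepsilon$ for large $N$. As $\varepsilon$ can be arbitrarily small, $\omega(r)\to0$.

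**Exponential rate.** Suppose that $D^2W(0)$ is positive definite. Choose $\delta,\mu>0$ with $2W_u(z)\cdot z\ge\mu^2|z|^2$ for $|z|\le\delta$. Then choose $r_0>0$ with $\omega(r_0)\le\delta$.

Let $r>0$ and $u\in\mathcal U_{r_0+r}$. For $|y|\le r$, the translate $u(y+\cdot)$ belongs to $\mathcal U_{r_0}$. So on $\overline B_r$,
$$|u|^2\le\delta^2,\qquad\Delta|u|^2\ge2W_u(u)\cdot u\ge\mu^2|u|^2 .$$
The function
$$b(y)=\frac{\delta^2}{\cosh(\mu r/\sqrt n)}\sum_{i=1}^n\cosh(\mu y_i)$$
satisfies $\Delta b=\mu^2b$. On $\partial B_r$ we have $b\ge\delta^2$, since some $|y_i|\ge r/\sqrt n$. The difference $|u|^2-b$ cannot have a positive interior maximum, so $|u(0)|^2\le b(0)$. Therefore
$$\omega(r_0+r)^2\le2n\,\delta^2e^{-\mu r/\sqrt n}.\qquad\blacksquare$$

## 5. Proof of the theorem

Set $q(r)=\omega(r)+e^{-r}$. This function is positive and strictly decreasing. By Proposition 3, it tends to $0$ and satisfies assertion 3.

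**The case $R=1$.** Take $u$ from Proposition 2. Equivariance gives $u(h\overline F)\subset f(h)\overline\Phi\subset\overline{\mathcal D}$ for $h\in H$. By continuity, assertion 1 follows. Moreover $u(D)\subset S$.

If $B_r(x)\subset D$, then $u(x+\cdot)\in\mathcal U_r$, so $|u(x)-a|\le\omega(r)$. Taking $r=d(x,\partial D)$, or letting $r\to\infty$ if $D=\mathbb R^n$, proves assertion 2.

**General $R$.** Apply the case $R=1$ to the dilated group $\{x\mapsto R\,g(x/R):g\in G\}$, with the homomorphism induced by $f$. This replaces $F$ and $D$ by $RF$ and $RD$. The subspaces $E_i$ and the function $q$ are unchanged. If $u$ is the resulting solution, then $u_R(x)=u(Rx)$ is equivariant, solves $\Delta u_R=R^2W_u(u_R)$, and satisfies assertions 1 and 2.

**Nontriviality.** Suppose that $g\in G\setminus H$, and fix $x\in F\subset D$. By assertion 2,
$$|u_R(gx)-u_R(x)|=|f(g)u_R(x)-u_R(x)|\ge|f(g)a-a|-2q\big(R\,d(x,\partial D)\big).$$
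The right-hand side is positive when $R\,d(x,\partial D)$ is large, and in particular for all large $R$. If $G$ is finite, then $F$ is an open cone and contains arbitrarily large balls, so a suitable $x$ exists for every $R>0$. This proves assertion 4. ∎
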